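\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title[Arc monomials and binomial coefficients]{Interpolation polynomials, arc monomials, and the positivity of binomial coefficients}
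\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sahi has conjectured that the Jack binomial coefficients $\binom{\lambda}{\mu}$, multiplied by the hook products of $\mu$, are polynomials in the Jack parameter with nonnegative integer coefficients. We prove this for all $\lambda$ whenever $\mu$ becomes a rectangle on deleting its first row or its first column. This covers all rectangles, all hooks, and all shapes with two rows or two columns. For two rows or two columns we also prove the stronger conjecture of Alexandersson and F\'eray on shifted Jack polynomials in multirectangular coordinates. We start from a signed but division-free formula, valid for all $\lambda$ and $\mu$, which processes the two diagrams one column at a time. The signs are removed by passing to a cone spanned by products that we call \emph{arc monomials}.
\end{abstract}

\maketitle

\section{Introduction}

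\subsection{Main results}
Let $P_\mu^{r\delta}(x_1,\dots,x_n)$ be the interpolation polynomial of \cite{S1,KS1,OO}, where $\delta=(n-1,\dots,0)$. Its part of top degree is the Jack polynomial $P_\mu$ with parameter $\alpha=1/r$. Its values at the points $\lambda+r\delta$ are, up to normalization, the binomial coefficients $\binom{\lambda}{\mu}$ that govern the expansion of Jack polynomials about $(1,\dots,1)$ \cite{La,OO}. We write $c_\mu$ and $c'_\mu$ for the products of the lower and upper hooks of $\mu$, and we consider
\[
B^\lambda_\mu(\alpha)=\alpha^{|\mu|}\,c_\mu\,P_\mu^{r\delta}(\lambda+r\delta)=c_\mu\,c'_\mu\binom{\lambda}{\mu}.
\]

Naqvi, Sahi and Sergel \cite{NSS} showed that the \emph{coefficients} of $(-1)^{|\mu|}c_\mu P_\mu^{r\delta}(-x)$ are positive. They end with a conjecture of Sahi \cite{S3} on the \emph{values}, which in our normalization states that $B^\lambda_\mu\in\N[\alpha]$. Their theorem does not decide it, since it expresses $B^\lambda_\mu$ as an alternating sum. We do not prove the conjecture in full. Our main result settles it for a family of shapes $\mu$ with arbitrarily many rows and columns, and with no restriction on $\lambda$.

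\begin{letterthm}\label{thm:A}
Suppose that deleting the first column or the first row of $\mu$ leaves a rectangle, possibly empty. Then $B^\lambda_\mu\in\N[\alpha]$ for every partition $\lambda$.
\end{letterthm}

Alexandersson and F\'eray proposed a refinement that is uniform in $\lambda$. Suppose that $\lambda$ has $q_i$ columns of height $p_1+\dots+p_i$, for $1\le i\le d$. Then $B^\lambda_\mu$ is a polynomial in the $p_i$ and $q_i$. They conjectured that $\alpha^{-\mu_1}B^\lambda_\mu$ has nonnegative coefficients with respect to powers of $\alpha$ and falling factorials in these variables \cite[Conjecture 1.4]{AF}. They proved this at $\alpha=1$, and for all $\alpha$ when $\mu$ is a single row.

\begin{letterthm}\label{thm:B}
If $\mu$ has at most two rows or at most two columns, then $\alpha^{-\mu_1}B^\lambda_\mu$ is an $\N[\alpha]$-linear combination of the products $\prod_i\binom{p_i}{a_i}\binom{q_i}{b_i}$.
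\end{letterthm}

Theorem \ref{thm:A} rests on a formula that holds for every $\mu$. Let $W(k,n)$ be the set of \emph{words} $\ba=(a_1,\dots,a_k)$ with distinct entries in $[n]=\{1,\dots,n\}$. For a function $v$ on $W(k,n)$, let $(Q_iv)(\ba)$ be the sum of $v(\bb)$ over all words $\bb$ that agree with $\ba$ outside position $i$, including $\bb=\ba$. We write
\[
h_\lambda(i,j)=\alpha(\lambda_i-j+1)+\lambda'_j-i
\]
for the upper hook, and we put $k_j=\mu'_j$ and $n_j=\lambda'_j$. To column $j$ we attach two operators. The first depends on the hooks of $\lambda$ and acts on functions on $W(k_j,n_j)$:
\[
(A_jv)(\ba)=\sum_{\bb\in W(k_j,n_j)}v(\bb)\prod_{i}A_j(a_i,b_i),\qquad
A_j(a,b)=\begin{cases}h_\lambda(a,j)&\text{if }b=a,\\-1&\text{if }b>a,\\0&\text{if }b<a.\end{cases}
\]
The second depends on the hooks of $\mu$ and acts on functions on $W(k,n_j)$, where $k=k_{j+1}$:
\[
R_j=\bigl(h_\mu(k,j+1)+Q_k\bigr)\cdots\bigl(h_\mu(1,j+1)+Q_1\bigr).
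\]
When the alphabet is enlarged, a function is extended by zero. When the words are lengthened, a function ignores the new entries at the end.

\begin{letterthm}\label{thm:C}
For all $\lambda$ and $\mu$, with $m=\mu_1$, we have
\[
B^\lambda_\mu=\sum_{\ba\in W(k_1,n_1)}\bigl(A_1R_1A_2R_2\cdots R_{m-1}A_m\,1\bigr)(\ba).
\]
\end{letterthm}

The only signs here are the entries $-1$ of $A_j$. To control them we work in the algebra $\Z[\alpha][\xi_1,\dots,\xi_n]/(\xi_1^2,\dots,\xi_n^2)$, which has the basis $\xi_I=\prod_{a\in I}\xi_a$, $I\subseteq[n]$. We call $\xi_a$ a \emph{dot}, and for $a<b$ we call $[a,b]=\xi_a-\xi_b$ an \emph{arc}. An \emph{arc monomial} is a product of dots and arcs in which no index occurs twice. For $z=(z_1,\dots,z_n)$ we define a linear operator by
\[
\sA_z(\xi_I)=\prod_{a\in I}\bigl(z_a\xi_a-\xi_{a+1}-\dots-\xi_n\bigr).
\]

\begin{letterthm}\label{thm:D}
Suppose that $z_n$ and all $z_a-z_{a+1}-1$ lie in $\N[\alpha]$. Then $\sA_z$ maps each arc monomial to an $\N[\alpha]$-linear combination of arc monomials.
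\end{letterthm}

The upper hooks in any column of a partition satisfy this hypothesis.

\subsection{An example}\label{subsec:ex}
Take $\mu=(2,2)$ and $\lambda=(3,2,1)$. The first column of $\lambda$ has hooks $z=(3\alpha+2,2\alpha+1,\alpha)$. The image of $\xi_1\xi_2+\xi_1\xi_3+\xi_2\xi_3$ under $\sA_z$ is
\begin{equation}\label{eq:exA}
(3\alpha+2)(2\alpha+1)\,\xi_1\xi_2+(3\alpha+2)(\alpha-1)\,\xi_1\xi_3+2\alpha(\alpha-1)\,\xi_2\xi_3 .
\end{equation}
Two of these coefficients are not in $\N[\alpha]$. In terms of arc monomials the same element is
\[
(3\alpha+2)(2\alpha+1)\,\xi_1[2,3]+3\alpha(3\alpha+2)\,[1,2]\xi_3+\alpha(11\alpha+4)\,\xi_2\xi_3 .
\]
We complete the computation of $B^\lambda_\mu$ in \S\ref{sec:ex}.

\subsection{Discussion of the proof}
In \S\ref{sec:prel} we collect the known results that we use. The main ones are the Knop--Sahi recursion and the properties of the dehomogenization operator established in \cite{NSS}.

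In \S\ref{sec:col} we prove Theorem \ref{thm:C}. We dehomogenize a whole column of the Knop--Sahi recursion at once, and this has the effect of removing a column of $\lambda$. Rows of $\lambda$ can be discarded as soon as they become empty. For this reason the diagonal entries of $A_j$ are always hooks of boxes of $\lambda$.

The main new argument is in \S\ref{sec:arc}. Theorem \ref{thm:D} is proved by peeling off an arc that joins two neighboring indices. For a rectangle, the operators $R_j$ can be written positively in terms of operators that add and remove dots, and Theorem \ref{thm:A} follows.

Theorem \ref{thm:B} is proved in \S\ref{sec:two} by a different method, based on positive commutation relations among differential operators in two variables. In \S\ref{sec:ex} we give examples, one of which shows where the proof of Theorem \ref{thm:A} stops.

\subsection{Related results and open problems}
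Sahi \cite{S3} proved that $\binom{\lambda}{\mu}$ is a positive sum of rational functions, and hence is nonnegative at each real $\alpha>0$. The tableau formula of Okounkov \cite{Ok,OO} gives the same conclusion; see \cite{CS}. In both formulas the terms have poles that cancel only in the sum, so neither gives the signs of the coefficients of $B^\lambda_\mu$. When $\lambda/\mu$ is a single box there is a product formula of Kaneko \cite{Ka}, and Chen and Sahi \cite{CS} established the conjecture and its analogues for other interpolation polynomials in this case. Naqvi and Sahi \cite{NS} found an explicit formula when $\lambda/\mu$ has two rows. As far as we know, the only infinite families of $\mu$ treated in the literature for arbitrary $\lambda$ are single rows \cite{AF} and, by duality, single columns.

The closest precedent for Theorem \ref{thm:C} is the formula of Ben Dali and Williams \cite{BW} for interpolation Macdonald polynomials, in which classical and signed layers of a multiline queue alternate. The idea of such a recursion is theirs. Proposition \ref{prop:col} is a Jack counterpart of their signed layer, for which we give a short independent proof.

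Arc monomials are classical objects from the invariant theory of $SL_2$. Their noncrossing versions form the dual canonical basis of \cite{FK} at $q=1$. Linear factors attached to short arcs are also familiar from the quantum Knizhnik--Zamolodchikov equation \cite{DZ}. We have not seen these objects used for binomial coefficients.

Sahi's conjecture remains open for general $\mu$, and our argument does not give the Alexandersson--F\'eray refinement for general rectangles. It is natural to ask for a version of Theorem \ref{thm:D} for the signed layers of \cite{BW}.

\section{Preliminaries}\label{sec:prel}

\subsection{Symmetric polynomials}
We work over $\mathbb{Q}(\alpha)$ and follow \cite[VI.10]{M}. The hook products are
\[
c_\mu=\prod_{(i,j)\in\mu}\bigl(\alpha(\mu_i-j)+\mu'_j-i+1\bigr),\qquad c'_\mu=\prod_{(i,j)\in\mu}h_\mu(i,j).
\]
For $n\ge|\mu|$, the coefficient of $x_1\cdots x_{|\mu|}$ in $J_\mu=c_\mu P_\mu$ is $|\mu|!$.

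The polynomial $P_\mu^{r\delta}$ is the symmetric polynomial with top degree part $P_\mu$ that vanishes at $\nu+r\delta$ for all partitions $\nu\ne\mu$ with $|\nu|\le|\mu|$. Its value at $\lambda+r\delta$ does not depend on $n$, as long as $\lambda$ and $\mu$ have at most $n$ parts.

The coefficient $\binom{\lambda}{\mu}$ is unchanged if both partitions are conjugated and $\alpha$ is inverted. This is visible in Kaneko's formula for one box, and it follows in general from the sum over chains in \cite{S3}; both are recalled in \cite[\S1.2]{NS}. Thus we have
\begin{equation}\label{eq:dual}
B^\lambda_\mu(\alpha)=\alpha^{2|\mu|}B^{\lambda'}_{\mu'}(1/\alpha).
\end{equation}

We will need Okounkov's tableau formula in its conjugate form. Let $\psi'_{\kappa/\nu}$ be the Pieri coefficients, so that $e_tP_\nu=\sum_\kappa\psi'_{\kappa/\nu}P_\kappa$ with $\kappa/\nu$ a vertical strip of size $t$. For a scalar $N$ we define operators on symmetric functions by
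\begin{equation}\label{eq:V}
V_t(N)P_\nu=\sum_\kappa\psi'_{\kappa/\nu}\prod_{(i,j)\in\kappa/\nu}\bigl(N+\alpha(j-1)-(i-1)\bigr)P_\kappa,\qquad V(N)=\sum_{t\ge0}V_t(N).
\end{equation}

\begin{thm}[\cite{Ok,OO}]\label{thm:Ok}
The coefficient of $P_\mu$ in $V(\lambda'_1)V(\lambda'_2)\cdots V(\lambda'_{\lambda_1})\,1$ is $B^\lambda_\mu/c'_\mu$.
\end{thm}

This is \cite[(2.4)]{OO} for the shape $\mu'$, the point $\lambda'$ and the Jack parameter $1/\alpha$, combined with \eqref{eq:dual} and $c_{\mu'}(1/\alpha)=\alpha^{-|\mu|}c'_\mu(\alpha)$.

\subsection{Nonsymmetric polynomials}
We use the conventions of \cite{KS2,NSS}. For $\gamma\in\N^n$ we put $\overline\gamma=\gamma+w_\gamma(r\delta)$, where $w_\gamma$ is the shortest permutation that carries a partition to $\gamma$. In particular,
\begin{equation}\label{eq:bar}
\overline{(\gamma,0)}=(\overline\gamma+r\one,0)\quad\text{for }\gamma\in\N^{n-1},\qquad\one=(1,\dots,1).
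\end{equation}
Let $E_\eta$ be the nonsymmetric Jack polynomial, and let $F_\eta$ be its integral form from \cite{KS2}, which is a scalar multiple of $E_\eta$. The interpolation polynomial $E_\eta^{r\delta}$ of \cite{Kn,S2} has top degree part $E_\eta$, and it vanishes at $\overline\gamma$ for all $\gamma\ne\eta$ with $|\gamma|\le|\eta|$. We set
\[
\omega f=f(x_n,x_1,\dots,x_{n-1}),\qquad\tilde\omega f=f(x_n-1,x_1,\dots,x_{n-1}),\qquad\Phi=x_n\omega .
\]

We use three standard facts from \cite{KS2}. We have $\Phi E_\eta=E_{(\eta_2,\dots,\eta_n,\eta_1+1)}$. If $\eta_i=\eta_{i+1}$, then $E_\eta$ is symmetric in $x_i,x_{i+1}$. The symmetrization of $E_\eta$ is a multiple of $P_\mu$, where $\mu$ is the decreasing rearrangement of $\eta$.

Suppose that $f$ is symmetric in $x_{k+1},\dots,x_n$. For $\ba\in W(k,n)$ we write
\[
f[\ba]=f(x_{a_1},\dots,x_{a_k},\dots),\qquad x_\ba=x_{a_1}\cdots x_{a_k},
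\]
where the remaining variables fill the last $n-k$ slots in any order. In this notation the Knop--Sahi recursion reads as follows.

\begin{thm}[{\cite[\S4]{KS2}}]\label{thm:KS}
We have $F_0=1$. Let $\eta=(\eta_1,\dots,\eta_k,0,\dots,0)$ with $\eta_k>0$, and put
\[
\eta^*=(\eta_k-1,\eta_1,\dots,\eta_{k-1},0,\dots,0),\qquad h=\alpha\eta_k+\#\{i<k:\eta_i<\eta_k\}.
\]
Then $F_\eta=h\,\phi_k+\sum_{b=k}^n\phi_b$, where $\phi_b=x_bF_{\eta^*}[b,1,\dots,k-1]$.
\end{thm}

\subsection{The dehomogenization operator}
Let $\Psi$ be the linear operator with $\Psi(E_\eta)=E_\eta^{r\delta}$. Let $s_i$ exchange $x_i$ and $x_{i+1}$, and put
\[
\partial_if=\frac{s_if-f}{x_i-x_{i+1}},\qquad\sigma_i=s_i-r\partial_i .
\]
Then we have
\begin{equation}\label{eq:leib}
\sigma_i(fg)=s_i(f)\,\sigma_i(g)-r\,\partial_i(f)\,g .
\end{equation}

\begin{thm}[{\cite[\S3.1]{NSS}}]\label{thm:Psi}
The operator $\Psi$ has the following properties.
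\begin{enumerate}
\item If $f$ is homogeneous of degree $d$, then $\Psi f$ is the unique polynomial that differs from $f$ by terms of degree $<d$ and vanishes at all $\overline\gamma$ with $|\gamma|<d$.
\item $\Psi s_i=\sigma_i\Psi$ and $\Psi\Phi=x_n\tilde\omega\,\Psi$.
\item $\Psi(P_\mu)=P_\mu^{r\delta}$.
\end{enumerate}
\end{thm}

For $f$ homogeneous of degree $d$ we write
\[
\langle f\rangle_\lambda=\alpha^d\,(\Psi f)(\lambda+r\delta),\qquad\text{so that}\qquad B^\lambda_\mu=\langle J_\mu\rangle_\lambda .
\]

\begin{lem}\label{lem:res}
If $\lambda_n=0$, then $\langle f\rangle_\lambda=\langle f|_{x_n=0}\rangle_\lambda$, where the right side is computed in $n-1$ variables.
\end{lem}

\begin{proof}
By \eqref{eq:bar}, the polynomial $(\Psi f)(x_1+r,\dots,x_{n-1}+r,0)$ has the two properties in Theorem \ref{thm:Psi}(1) that characterize $\Psi(f|_{x_n=0})$.
\end{proof}

\section{The column formula}\label{sec:col}

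\subsection{Adding a column to a Jack polynomial}
The operators $Q_i$ also act on functions on $W(k,n)$ whose values are polynomials.

\begin{prop}\label{prop:hom}
Let $\nu$ be a partition with exactly $k\le n$ nonzero parts, and let $\nu^-$ be obtained by deleting its first column. Put $h_i=h_\nu(i,1)=\alpha\nu_i+k-i$. Then, as functions of $\ba\in W(k,n)$,
\begin{equation}\label{eq:F}
F_\nu[\ba]=(h_k+Q_k)\cdots(h_1+Q_1)\bigl(x_\ba F_{\nu^-}[\ba]\bigr).
\end{equation}
If $n$ does not occur in $\ba$, then setting $x_n=0$ in $F_\nu[\ba]$ gives the corresponding polynomial in $n-1$ variables. Moreover,
\begin{equation}\label{eq:J}
J_\nu=\sum_{\ba\in W(k,n)}x_\ba F_{\nu^-}[\ba].
\end{equation}
\end{prop}

\begin{proof}
For $0\le i\le k$ we put
\begin{gather*}
\eta^i=(\nu_{i+1}-1,\dots,\nu_k-1,\nu_1,\dots,\nu_i,0,\dots,0),\\
f_i(\ba)=F_{\eta^i}[a_{i+1},\dots,a_k,a_1,\dots,a_i].
\end{gather*}
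For $i\ge1$ we have $(\eta^i)^*=\eta^{i-1}$, and exactly $k-i$ of the first $k-1$ entries of $\eta^i$ are smaller than $\nu_i$. Hence Theorem \ref{thm:KS} gives $f_i=(h_i+Q_i)(x_{a_i}f_{i-1})$. Multiplication by $x_{a_i}$ commutes with $Q_j$ for $j\ne i$, and \eqref{eq:F} follows.

Now iterate \eqref{eq:F}. Each index summed over by some $Q_i$ occurs as the index of a variable in the resulting monomial. This proves the statement about $x_n=0$. It also shows that we need only prove \eqref{eq:J} for $n\ge|\nu|$.

The right side of \eqref{eq:J} is proportional to the symmetrization of $\Phi^kE_{\nu^-}=E_{(0,\dots,0,\nu_1,\dots,\nu_k)}$, and hence to $J_\nu$. When it is expanded by \eqref{eq:F}, each term assigns a variable to every box of $\nu$. A term in which some $h_i$ is chosen repeats a variable. Among the remaining terms, each bijection from the boxes to $\{x_1,\dots,x_{|\nu|}\}$ occurs exactly once. So the coefficient of $x_1\cdots x_{|\nu|}$ is $|\nu|!$, as it is for $J_\nu$.
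\end{proof}

\subsection{Dehomogenizing a column}
In this subsection $f=F_\theta$, where $\theta_i=0$ for $i>k$. We write $\ba+t$ for the word obtained by adding $t$ to each entry of $\ba$.

\begin{lem}\label{lem:rot}
If $n$ does not occur in $\ba\in W(k,n)$, then $\Psi(f[\ba])=\tilde\omega\,\Psi(f[\ba+1])$.
\end{lem}

\begin{proof}
Here $k<n$, so $\theta_n=0$, and $\overline\theta_n=0$ by \eqref{eq:bar}. Hence $x_n\Psi(f)$ vanishes at every $\overline\gamma$ with $|\gamma|\le|\theta|$, including $\gamma=\theta$. By Theorem \ref{thm:Psi}(1) we get $\Psi(x_nf)=x_n\Psi(f)$.

For $i<n-1$, both $s_i$ and $\sigma_i$ commute with multiplication by $x_n$. Since $f[\ba]$ is obtained from $f$ by permuting $x_1,\dots,x_{n-1}$, we deduce $\Psi(x_nf[\ba])=x_n\Psi(f[\ba])$. On the other hand $x_nf[\ba]=\Phi(f[\ba+1])$, so that $\Psi(x_nf[\ba])=x_n\tilde\omega\,\Psi(f[\ba+1])$. We cancel $x_n$.
\end{proof}

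We define $M(a,b)$ to be $x_a$, $-r$ or $0$, according as $b=a$, $b>a$ or $b<a$.

\begin{prop}\label{prop:col}
Put $g_\bb(x)=\Psi(f[\bb])(x-\one)$. For all $\ba\in W(k,n)$ we have
\begin{equation}\label{eq:col}
\Psi\bigl(x_\ba f[\ba]\bigr)=\sum_{\bb\in W(k,n)}g_\bb\prod_{t=1}^kM(a_t,b_t).
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $\ba$ is a rearrangement of $n-k+1,\dots,n$, and write $\ba=\ba^0+(n-k)$. Then $x_\ba f[\ba]=\Phi^k(f[\ba^0])$ and $(x_n\tilde\omega)^k=x_\ba\tilde\omega^k$. Using Lemma \ref{lem:rot} a total of $n-k$ times, we get
\[
\Psi(x_\ba f[\ba])=x_\ba\,\tilde\omega^k\Psi(f[\ba^0])=x_\ba\,\tilde\omega^n\Psi(f[\ba])=x_\ba\,g_\ba .
\]
This agrees with \eqref{eq:col}, since the only word $\bb$ with all $b_t\ge a_t$ is $\ba$ itself.

Every word can be reached from one of these by repeatedly replacing an entry $i+1$ by an unused entry $i$. So suppose that \eqref{eq:col} holds for a word $\ba$ with $a_t=i+1$ in which $i$ does not occur. We apply $\sigma_i$ to both sides. The left side becomes the left side for $s_i\ba$.

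On the right side, put $N(\bb)=\prod_{t'\ne t}M(a_{t'},b_{t'})$. This does not involve $x_i$ or $x_{i+1}$, and $N(s_i\bb)=N(\bb)$. Since $\sigma_i$ commutes with translation by $\one$, we also have $\sigma_ig_\bb=g_{s_i\bb}$. By \eqref{eq:leib}, the new right side is the sum of the $N(\bb)g_\bb$ with coefficients
\[
s_i\bigl(M(i+1,s_i(b_t))\bigr)-r\,\partial_i\bigl(M(i+1,b_t)\bigr).
\]
This is $0$ for $b_t<i$, it is $x_i$ for $b_t=i$, and it is $-r$ for $b_t\ge i+1$. Thus it equals $M(i,b_t)$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}
Let $\lambda^j$ and $\mu^j$ be obtained from $\lambda$ and $\mu$ by deleting the first $j$ columns. For $1\le j\le m$, $n\ge n_j$ and $\ba\in W(k_j,n)$ we put
\[
u_j(\ba)=\bigl\langle x_\ba F_{\mu^j}[\ba]\bigr\rangle_{\lambda^{j-1}} .
\]
If $n>n_j$, then Lemma \ref{lem:res} applies. It shows that $u_j(\ba)=0$ when $n$ occurs in $\ba$. Otherwise, together with Proposition \ref{prop:hom}, it shows that $u_j(\ba)$ may be computed in $n-1$ variables. Thus $u_j$ is the extension by zero of a function on $W(k_j,n_j)$.

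Now take $n=n_j$ and evaluate \eqref{eq:col} at $x=\lambda^{j-1}+r\delta$. At this point we have $x-\one=\lambda^j+r\delta$ and $\alpha M(a,b)=A_j(a,b)$. Hence
\[
u_j=A_jv_j,\qquad v_j(\bb)=\bigl\langle F_{\mu^j}[\bb]\bigr\rangle_{\lambda^j}.
\]
We have $v_m=1$. For $j<m$ the function $v_j$ depends only on the first $k_{j+1}$ entries of $\bb$, and \eqref{eq:F} gives $v_j=R_ju_{j+1}$. Finally, \eqref{eq:J} gives $B^\lambda_\mu=\sum_\ba u_1(\ba)$. \qed

\medskip
The $A_j$ contribute at most $|\mu|$ linear factors to each term, and the $R_j$ at most $|\mu|-\mu'_1$. Therefore
\begin{equation}\label{eq:deg}
B^\lambda_\mu\in\Z[\alpha],\qquad\deg B^\lambda_\mu\le2|\mu|-\mu'_1 .
\end{equation}

\begin{rem}
If $\lambda$ does not contain $\mu$, then one of the sets $W(k_j,n_j)$ is empty. So in Theorem \ref{thm:C} the vanishing of $B^\lambda_\mu$ involves no cancellation, in contrast to the formula discussed in \cite[\S5.3]{NSS}.
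\end{rem}

\section{Arc monomials}\label{sec:arc}

\subsection{The arc cone}
For the induction it is convenient to replace $[n]$ by an arbitrary finite set $S$ of integers. Let $Z_S$ be the commutative $\Z[\alpha]$-algebra with generators $\xi_a$, $a\in S$, and relations $\xi_a^2=0$. The \emph{arc cone} $\cC_S\subset Z_S$ is the $\N[\alpha]$-span of the arc monomials. An index of $S$ is \emph{vacant} in an arc monomial if it does not occur in it.

We define operators on $Z_S$ by
\[
\sU_t(\xi_I)=\sum_{J\supseteq I,\ |J\setminus I|=t}\xi_J,\qquad
\sD_t(\xi_I)=\sum_{J\subseteq I,\ |I\setminus J|=t}\xi_J .
\]

\begin{lem}\label{lem:UD}
The operators $\sU_t$ and $\sD_t$ preserve $\cC_S$. For $n'\le n$, setting $\xi_a=0$ for all $a>n'$ maps $\cC_{[n]}$ to $\cC_{[n']}$.
\end{lem}

\begin{proof}
The operator $\sum_ty^t\sU_t$ is multiplication by $\prod_a(1+y\xi_a)$. We have
\[
\xi_a(1+y\xi_a)=\xi_a,\qquad[a,b](1+y\xi_a)(1+y\xi_b)=[a,b].
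\]
So $\sU_t$ acts on an arc monomial by placing dots at $t$ vacant indices, in all possible ways.

The operator $\sum_ty^t\sD_t$ substitutes $\xi_a+y$ for $\xi_a$ in a multilinear polynomial. This leaves arcs unchanged, so $\sD_t$ deletes $t$ dots in all possible ways.

Finally, setting $\xi_n=0$ kills a monomial with a dot at $n$, and it turns an arc $[a,n]$ into a dot at $a$. We repeat this for $n-1,\dots,n'+1$.
\end{proof}

\subsection{Short arcs and the proof of Theorem \ref{thm:D}}
The \emph{length} of an arc $[a,b]$ is the number of $c\in S$ with $a<c\le b$. An arc is \emph{short} if it has length $1$. An arc monomial is \emph{packed} if it equals $\xi_I$ for a final segment $I$ of $S$.

\begin{lem}\label{lem:short}
Every arc monomial is a sum of arc monomials, each of which is packed or contains a short arc.
\end{lem}

\begin{proof}
A product of dots that is not packed has a dot $a$ whose successor $b$ in $S$ is vacant. We write $\xi_a=[a,b]+\xi_b$. The first term gives a monomial with a short arc. In the second a dot has moved to the right, and we repeat the step.

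If the monomial contains an arc, we use induction on the least length of its arcs. Let $[a,b]$ be an arc of least length, and suppose that $c\in S$ satisfies $a<c<b$. If $c$ is an end of another arc, then by minimality the other end $d$ of that arc satisfies $d<a$ or $d>b$. So one of the following identities applies:
\begin{align*}
[a,b]&=[a,c]+[c,b]&&\text{if $c$ is vacant,}\\
[a,b]\,\xi_c&=[a,c]\,\xi_b+[c,b]\,\xi_a&&\text{if $c$ is a dot,}\\
[a,b][c,d]&=[a,c][b,d]+[c,b][a,d]&&\text{if $d>b$,}\\
[a,b][d,c]&=[a,c][d,b]+[c,b][d,a]&&\text{if $d<a$.}
\end{align*}
Each term on the right contains $[a,c]$ or $[c,b]$, and both are shorter than $[a,b]$.
\end{proof}

We call $(z_a)_{a\in S}$ \emph{admissible} if all $z_a$, and all $z_a-z_b-1$ with $a<b$, lie in $\N[\alpha]$. For $S=[n]$ this is equivalent to the hypothesis of Theorem \ref{thm:D}. It is inherited by subsets of $S$. We put
\[
L_a=z_a\xi_a-\sum_{b\in S,\ b>a}\xi_b,\qquad\sA^S(\xi_I)=\prod_{a\in I}L_a .
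\]

\begin{prop}\label{prop:peel}
Suppose that $[a,b]$ is short and that $\theta\in Z_{S\setminus\{a,b\}}$. Then
\begin{equation}\label{eq:peel}
\sA^S\bigl([a,b]\,\theta\bigr)=z_a\,[a,b]\;\sA^{S\setminus\{a,b\}}(\theta)+(z_a-z_b-1)\,\xi_b\;\sA^{S\setminus\{b\}}(\theta).
\end{equation}
\end{prop}

\begin{proof}
The left side is $(L_a-L_b)\,\sA^S(\theta)$. Since $b$ is the successor of $a$, we have
\[
L_a-L_b=z_a[a,b]+(z_a-z_b-1)\,\xi_b .
\]
For $c\ne a,b$, the form $L_c$ involves $\xi_a$ and $\xi_b$ only through $\xi_a+\xi_b$. Since $[a,b](\xi_a+\xi_b)=0$, after multiplication by $[a,b]$ we may delete both variables from every $L_c$. This gives the first term. After multiplication by $\xi_b$ we may delete $\xi_b$ from every $L_c$, and this gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
We show by induction on $|S|$ that $\sA^S$ preserves $\cC_S$ for admissible $z$. By Lemma \ref{lem:short} there are two kinds of monomials to consider. If $\xi_I$ is packed, then multiplying the $L_a$ in decreasing order of $a$ gives $\sA^S(\xi_I)=\bigl(\prod_{a\in I}z_a\bigr)\xi_I$. For a monomial with a short arc we use \eqref{eq:peel}. Its right side lies in $\cC_S$ by induction, because $[a,b]\,\cC_{S\setminus\{a,b\}}$ and $\xi_b\,\cC_{S\setminus\{b\}}$ are contained in $\cC_S$.
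\end{proof}

\subsection{Rectangles and the proof of Theorem \ref{thm:A}}
We call a function on $W(k,n)$ \emph{symmetric} if it depends only on the set of entries of the word. For $T\subseteq[k]$, let $(Q_Tv)(\ba)$ be the sum of $v(\bb)$ over all words $\bb$ that agree with $\ba$ outside the positions in $T$. We write $(h)_t=h(h+1)\cdots(h+t-1)$.

\begin{lem}\label{lem:rect}
If $v$ is symmetric, then for $0\le j\le k$ and any scalar $h$ we have
\[
(h+Q_j)(h+1+Q_{j-1})\cdots(h+j-1+Q_1)\,v=\sum_{T\subseteq[j]}(h)_{j-|T|}\,Q_Tv .
\]
\end{lem}

\begin{proof}
For $T\subseteq[j-1]$ we claim that
\begin{equation}\label{eq:QQ}
Q_jQ_Tv=Q_{T\cup\{j\}}v-\sum_{i\in T}Q_{(T\setminus\{i\})\cup\{j\}}v .
\end{equation}
To see this, sort the terms $v(\bb)$ of $(Q_{T\cup\{j\}}v)(\ba)$ by the value of $b_j$. Those with $b_j\notin\{a_i:i\in T\}$ add up to $(Q_jQ_Tv)(\ba)$. In those with $b_j=a_i$ we exchange the entries in positions $i$ and $j$. Since $v$ is symmetric, they add up to $(Q_{(T\setminus\{i\})\cup\{j\}}v)(\ba)$.

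We now use induction on $j$, the case $j=0$ being trivial. We must apply $h+Q_j$ to
\[
\sum_{T\subseteq[j-1]}(h+1)_{j-1-|T|}\,Q_Tv .
\]
Fix $T\subseteq[j-1]$ and put $e=j-1-|T|$. The coefficient of $Q_Tv$ in the result is $h\,(h+1)_e=(h)_{e+1}$. By \eqref{eq:QQ}, the coefficient of $Q_{T\cup\{j\}}v$ is $1$ if $e=0$, and otherwise it is
\[
(h+1)_e-e\,(h+1)_{e-1}=(h)_e .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By \eqref{eq:dual} and \eqref{eq:deg} it suffices to treat $\mu=(m^k,1^l)$, with $m,k\ge1$ and $l\ge0$.

We regard a symmetric function $v$ on $W(k,n)$ as a linear form on the degree $k$ part of $Z_{[n]}$, by $v(\xi_{a_1}\cdots\xi_{a_k})=v(\ba)$. Let $\sA_j$ be the operator $\sA_z$ on $Z_{[n_j]}$ with $z_a=h_\lambda(a,j)$. Products with a repeated index vanish in $Z_{[n_j]}$. Hence, for symmetric $v$, the function $A_jv$ is symmetric and equals $v\circ\sA_j$. Theorem \ref{thm:D} applies to $\sA_j$, since
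\[
z_a-z_{a+1}-1=\alpha(\lambda_a-\lambda_{a+1}),\qquad z_{n_j}=\alpha(\lambda_{n_j}-j+1).
\]

For $1\le j<m$ we have $h_\mu(i,j+1)=\alpha(m-j)+k-i$. So Lemma \ref{lem:rect} shows that, for symmetric $v$, the function $R_jv$ is symmetric and equals $v\circ\sR_j$, where
\begin{equation}\label{eq:R}
\sR_j=\sum_{t=0}^k t!\,\bigl(\alpha(m-j)\bigr)_{k-t}\;\sU_t\sD_t\qquad\text{on }Z_{[n_j]} .
\end{equation}
Extension by zero from $[n_{j+1}]$ to $[n_j]$ is composition with the map $\pi_j$ that sets $\xi_a=0$ for $a>n_{j+1}$. The constant function $1$ on $W(k,n)$ is the linear form $\sD_k$.

It remains to consider the first column. There we must sum $A_1v$ over $W(k+l,n_1)$, where $v$ is a symmetric function of the first $k$ entries. The operator $A_1$ commutes with permutations of the positions in a word. So we may replace $v$ by its average over these permutations, which is $\binom{k+l}{k}^{-1}v\circ\sD_l$. The sum of a symmetric function over $W(k+l,n_1)$ is $(k+l)!$ times its value on $\sU_{k+l}(1)$. Thus Theorem \ref{thm:C} becomes
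\begin{equation}\label{eq:main}
B^\lambda_\mu=k!\,l!\;\sD_k\,(\sA_m\pi_{m-1}\sR_{m-1})\cdots(\sA_2\pi_1\sR_1)\,\sD_l\,\sA_1\,\sU_{k+l}(1).
\end{equation}
By Lemma \ref{lem:UD} and Theorem \ref{thm:D}, every operator in \eqref{eq:main} maps the arc cone to the arc cone. The result is an element of degree $0$ of the arc cone, that is, an element of $\N[\alpha]$.
\end{proof}

\section{Two rows and the proof of Theorem \ref{thm:B}}\label{sec:two}

The span of the $P_\kappa$ with more than two rows is stable under the operators \eqref{eq:V}. So, when $\mu$ has at most two rows, we may apply Theorem \ref{thm:Ok} to symmetric polynomials in two variables $x,y$. We put $u=x+y$ and $w=xy$, and we consider the operators
\begin{gather*}
H=x\partial_x+y\partial_y,\qquad T=\partial_x+\partial_y,\\
K=\alpha(x^2\partial_x+y^2\partial_y)+u,\qquad\Omega=\alpha\,\partial_x\partial_y-\frac{\partial_x-\partial_y}{x-y}.
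\end{gather*}

\begin{lem}\label{lem:two}
We have $w\,\Omega P_{(a,b)}=b(\alpha a+1)P_{(a,b)}$. Moreover $V(N)=1+V_1(N)+V_2(N)$, where
\[
V_1(N)=K+(N-1)\,u,\qquad V_2(N)=\alpha w^2\Omega+(N-1)\,w\,(N+\alpha H).
\]
\end{lem}

\begin{proof}
The polynomial $P_{(a,b)}$ is an eigenfunction of the Laplace--Beltrami operator
\[
\mathcal D=\frac\alpha2\bigl(x^2\partial_x^2+y^2\partial_y^2\bigr)+\frac{x^2\partial_x-y^2\partial_y}{x-y}
\]
with eigenvalue $\alpha\binom a2+\alpha\binom b2+a$; see \cite{St}. The first claim follows from $w\Omega=\frac\alpha2H(H-1)+H-\mathcal D$.

Adding the box $(i,j)$ increases the eigenvalue of $\mathcal D$ by $1+\alpha(j-1)-(i-1)$. Hence $V_1(1)=\mathcal Du-u\mathcal D=K$, which gives the formula for $V_1(N)$.

Finally $wP_{(a,b)}=P_{(a+1,b+1)}$, so that $V_2(N)$ multiplies $P_{(a,b)}$ by $w$ times
\[
(N+\alpha a)(N-1+\alpha b)=\alpha b(\alpha a+1)+(N-1)\bigl(N+\alpha(a+b)\bigr).\qedhere
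\]
\end{proof}

Let $\cK$ be the $\N[\alpha]$-span of the polynomials obtained from $1$ by applying any sequence of the operators $u$, $w$ and $K$. All monomial coefficients of an element of $\cK$ lie in $\N[\alpha]$.

\begin{lem}\label{lem:K}
The cone $\cK$ is stable under $H$, $T$ and $\Omega$.
\end{lem}

\begin{proof}
The generators of $\cK$ are homogeneous, so $H$ preserves $\cK$. We have $T1=\Omega1=0$, and the following relations hold:
\begin{align*}
Tu&=uT+2,&Tw&=wT+u,&TK&=KT+2\alpha H+2,\\
\Omega u&=u\Omega+\alpha T,&\Omega w&=w\Omega+\alpha H+\alpha+1,&\Omega K&=(K+2\alpha u)\,\Omega .
\end{align*}
Only the last one needs comment. The commutators of $\partial_x\partial_y$ and $G=(x-y)^{-1}(\partial_x-\partial_y)$ with $x^2\partial_x+y^2\partial_y$ are $2u\,\partial_x\partial_y$ and $2uG+T$, respectively. Hence
\[
\Omega K-K\Omega=\alpha(2u\Omega-T)+\alpha T=2\alpha u\,\Omega .
\]
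(This is a radial form of the conformal covariance of the Laplacian.) The lemma now follows by induction on the length of the sequence of operators, first for $T$ and then for $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\mu=(a,b)\ne0$, and let $X$ be the component of degree $a+b$ of $V(\lambda'_1)V(\lambda'_2)\cdots1$. The polynomial $\Omega^bP_\kappa$ vanishes at $(1,0)$ unless $\kappa_2=b$. For $\kappa=\mu$, Lemma \ref{lem:two} shows that its value there is
\[
b!\prod_{j=a-b+1}^{a}(\alpha j+1)=\frac{c'_\mu}{\alpha^a\,(a-b)!}.
\]
Therefore Theorem \ref{thm:Ok} gives
\begin{equation}\label{eq:two}
\alpha^{-\mu_1}B^\lambda_\mu=(a-b)!\;(\Omega^bX)(1,0).
\end{equation}

Put $N_i=p_1+\dots+p_i$ and $V_+=V_1+V_2$. Then $X$ is a homogeneous component of
\[
V(N_d)^{q_d}\cdots V(N_1)^{q_1}\,1=\sum_{b_1,\dots,b_d\ge0}\ \prod_i\binom{q_i}{b_i}\;V_+(N_d)^{b_d}\cdots V_+(N_1)^{b_1}\,1 .
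\]
Only the terms with $0<\sum_ib_i\le|\mu|$ contribute. Fix such a term, and let $t$ be the least index with $b_t>0$. The first operator to act gives
\[
V_+(N_t)\,1=N_t\bigl(u+(N_t-1)w\bigr).
\]
By Lemmas \ref{lem:two} and \ref{lem:K}, each $V_+(N)$ is a polynomial in $N-1$ whose coefficients preserve $\cK$. It follows that the coefficient of $\prod_i\binom{q_i}{b_i}$ in \eqref{eq:two} is an $\N[\alpha]$-linear combination of products
\[
N_t\prod_{i\ge t}(N_i-1)^{e_i}.
\]

Such a product counts the tuples that consist of an element $c\in[N_t]$ together with $e_i$ elements of $[N_i]\setminus\{c\}$ for each $i\ge t$, repetitions being allowed. Divide $[N_d]$ into consecutive blocks of sizes $p_1,\dots,p_d$. We sort the tuples according to which entries are equal and to which block each entry belongs. The possible patterns do not depend on the $p_i$. A pattern with $a_i$ distinct values in block $i$ is realized by $\prod_ia_i!\binom{p_i}{a_i}$ tuples. This proves the theorem for two rows.

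If $\mu$ has at most two columns, we apply this result to $\mu'$ and use \eqref{eq:dual}. Conjugating $\lambda$ exchanges $p_i$ with $q_{d+1-i}$. So the coefficients of $\alpha^{-\mu_1}B^\lambda_\mu$ lie in $\N[\alpha,\alpha^{-1}]$. They are iterated finite differences of the values of $\alpha^{-\mu_1}B^\lambda_\mu$, and these values are polynomials in $\alpha$ by \eqref{eq:dual} and by \eqref{eq:deg} for $\mu'$. Hence no negative powers of $\alpha$ occur.
\end{proof}

\section{Examples and the general case}\label{sec:ex}

\begin{expl}
We return to $\mu=(2,2)$ and $\lambda=(3,2,1)$ from \S\ref{subsec:ex}. By \eqref{eq:R} we have
\[
\sR_1=\alpha(\alpha+1)+\alpha\,\sU_1\sD_1+2\,\sU_2\sD_2 .
\]
The operator $\pi_1\sR_1$ sends the three arc monomials $\xi_1[2,3]$, $[1,2]\xi_3$ and $\xi_2\xi_3$ to
\[
\alpha(\alpha+2)\,\xi_1\xi_2,\qquad0,\qquad(\alpha+2)\,\xi_1\xi_2 .
\]
The operator $\sA_2$ multiplies the packed monomial $\xi_1\xi_2$ by $\alpha(2\alpha+1)$. So \eqref{eq:main} gives
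\begin{align*}
B^{(3,2,1)}_{(2,2)}&=2\alpha^2(\alpha+2)(2\alpha+1)\bigl((3\alpha+2)(2\alpha+1)+(11\alpha+4)\bigr)\\
&=12\alpha^2(\alpha+2)(2\alpha+1)(\alpha^2+3\alpha+1).
\end{align*}
\end{expl}

\begin{expl}\label{ex:32}
Now take $\mu=(3,2)$ and $\lambda=(3,2,1)$ in Theorem \ref{thm:C}. We find $R_1A_2R_2A_3\,1=\alpha^2(2\alpha+1)\,v$, where $v$ is the following function on $W(2,3)$:
\[
\begin{array}{c|cccccc}
\ba&12&21&13&31&23&32\\\hline
v(\ba)&2(\alpha+1)^3&2(\alpha+1)^2&2(\alpha+1)^2&2(\alpha+1)&2(\alpha+1)&\alpha^2+2\alpha+2
\end{array}
\]
Weighting each word by the coefficient of its set of entries in \eqref{eq:exA}, we obtain
\[
B^{(3,2,1)}_{(3,2)}=2\alpha^3(\alpha+2)^2(2\alpha+1)(2\alpha+3)(3\alpha+1),
\]
in agreement with Kaneko's formula.
\end{expl}

Example \ref{ex:32} also shows what is missing for general $\mu$. The proof of Theorem \ref{thm:A} shows that, for a rectangle, the intermediate functions take values in $\N[\alpha]$ on all arc monomials. In particular they can only increase, coefficient by coefficient, when an entry of a word is replaced by a smaller one. In the table above, however, we have $v(3,1)-v(3,2)=-\alpha^2$. Thus the obvious analogue of the arc cone for ordered words fails once rows of different lengths extend beyond the first column. The shape $(3,2)$ is still covered by Theorem \ref{thm:A} through its conjugate, but a proof of the full conjecture from Theorem \ref{thm:C} will need a different cone.

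\begin{thebibliography}{99}

\bibitem{AF} P. Alexandersson and V. F\'eray, Shifted symmetric functions and multirectangular coordinates of Young diagrams, \emph{J. Algebra} 483 (2017), 262--305; arXiv:1608.02447.

\bibitem{BW} H. Ben Dali and L. Williams, A combinatorial formula for interpolation Macdonald polynomials, arXiv:2510.02587.

\bibitem{CS} H. Chen and S. Sahi, Interpolation polynomials, binomial coefficients, and symmetric function inequalities, arXiv:2403.02490.

\bibitem{DZ} P. Di Francesco and P. Zinn-Justin, The quantum Knizhnik--Zamolodchikov equation, generalized Razumov--Stroganov sum rules and extended Joseph polynomials, \emph{J. Phys. A} 38 (2005), L815--L822.

\bibitem{FK} I. Frenkel and M. Khovanov, Canonical bases in tensor products and graphical calculus for $U_q(\mathfrak{sl}_2)$, \emph{Duke Math. J.} 87 (1997), 409--480.

\bibitem{Ka} J. Kaneko, Selberg integrals and hypergeometric functions associated with Jack polynomials, \emph{SIAM J. Math. Anal.} 24 (1993), 1086--1110.

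\bibitem{Kn} F. Knop, Symmetric and non-symmetric quantum Capelli polynomials, \emph{Comment. Math. Helv.} 72 (1997), 84--100.

\bibitem{KS1} F. Knop and S. Sahi, Difference equations and symmetric polynomials defined by their zeros, \emph{Int. Math. Res. Not.} (1996), 473--486.

\bibitem{KS2} F. Knop and S. Sahi, A recursion and a combinatorial formula for Jack polynomials, \emph{Invent. Math.} 128 (1997), 9--22.

\bibitem{La} M. Lassalle, Une formule du bin\^ome g\'en\'eralis\'ee pour les polyn\^omes de Jack, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 310 (1990), 253--256.

\bibitem{M} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{NS} Y. Naqvi and S. Sahi, A combinatorial formula for certain binomial coefficients for Jack polynomials, arXiv:1807.10325.

\bibitem{NSS} Y. Naqvi, S. Sahi and E. Sergel, Interpolation polynomials, bar monomials, and their positivity, \emph{Int. Math. Res. Not.} (2023); arXiv:2104.08598.

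\bibitem{Ok} A. Okounkov, (Shifted) Macdonald polynomials: $q$-integral representation and combinatorial formula, \emph{Compositio Math.} 112 (1998), 147--182.

\bibitem{OO} A. Okounkov and G. Olshanski, Shifted Jack polynomials, binomial formula, and applications, \emph{Math. Res. Lett.} 4 (1997), 69--78.

\bibitem{S1} S. Sahi, The spectrum of certain invariant differential operators associated to a Hermitian symmetric space, in \emph{Lie Theory and Geometry}, Progr. Math. 123, Birkh\"auser, 1994, 569--576.

\bibitem{S2} S. Sahi, Interpolation, integrality, and a generalization of Macdonald's polynomials, \emph{Int. Math. Res. Not.} (1996), 457--471.

\bibitem{S3} S. Sahi, Binomial coefficients and Littlewood--Richardson coefficients for Jack polynomials, \emph{Int. Math. Res. Not.} (2011), 1597--1612.

\bibitem{St} R. P. Stanley, Some combinatorial properties of Jack symmetric functions, \emph{Adv. Math.} 77 (1989), 76--115.

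\end{thebibliography}

\end{document}
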